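\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
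\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\begin{document}

\title[Stability exponents under Ricci curvature bounds]{Stability exponents of optimal transport maps\\ under lower Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the H\"older exponent of stability of optimal transport maps depends on the dimension when only a lower Ricci bound is available. On infinitesimally Hilbertian $\MCP(K,N)$ spaces, which include $\RCD(K,N)$ spaces, the optimal map from a bounded density depends on the target with exponent $1/\max(2q,N+1)$ from $W_1$ to $L^q$, up to a logarithm when $2q=N+1$. This exponent is optimal when $2q>N+1$. For $N\geq3$, the number $N+1$ cannot be replaced by any number smaller than $N$. We also show that the order $1/N$ is optimal among closed Riemannian manifolds of positive Ricci curvature.
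\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and setting}

\subsubsection{Optimal transport and its stability}
Let $\rho$ and $\mu$ be probability measures on a metric space, and let $c(x,y)=\frac12\dist(x,y)^2$. An optimal transport map $T_\mu$ is a minimizer of
\[
\mathcal C(S):=\int c(x,S(x))\dd\rho(x)
\]
among the Borel maps with $S_\#\rho=\mu$. We keep $\rho$ fixed and ask for the modulus of continuity of $\mu\mapsto T_\mu$.

Kitagawa, Letrouit and M\'erigot \cite[Theorem 1.2]{KLM} answered this question on smooth Riemannian manifolds. They assume that $\rho$ has a density bounded above and below on a John domain whose boundary has finite area. For targets in a fixed compact set, their argument gives
\begin{equation}\label{e:KLM}
\|\dist(T_\mu,T_\nu)\|_{L^2(\rho)}\leq C\,W_1(\mu,\nu)^{1/6}.
\end{equation}
They conjectured that their results extend to spaces with synthetic curvature bounds. The constant in \eqref{e:KLM} involves the Lipschitz constant of the exponential map, which a lower Ricci bound does not control. We show that under such a bound the exponent has to depend on the dimension, and we determine its order.

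\subsubsection{Lower Ricci bounds in metric measure spaces}
Throughout, $(X,\dist)$ is a complete separable geodesic space, and $\mm$ is a Borel measure of full support which is finite on bounded sets. Fix $K\leq0$ and $N>1$, and set
\[
\kappa:=\sqrt{|K|/(N-1)},\qquad \varsigma_t(\ell):=t\Bigl(\frac{\sinh(t\kappa\ell)}{\sinh(\kappa\ell)}\Bigr)^{N-1},
\]
with $\varsigma_t(\ell)=t^N$ if $\kappa\ell=0$. We use Ohta's measure contraction property \cite{Ohta}.

\begin{definition}\label{d:mcp}
The space $X$ satisfies $\MCP(K,N)$ if the following holds for every $y\in X$ and every Borel set $A$ with $0<\mm(A)<\infty$. There is a measure $\Pi$ on the constant speed minimizing geodesics $\gamma:[0,1]\to X$ ending at $y$ such that, with ${\rm ev}_t(\gamma)=\gamma_t$,
\begin{equation}\label{e:mcp}
({\rm ev}_0)_\#\Pi=\mm_{|A},\qquad ({\rm ev}_t)_\#\bigl(\varsigma_{1-t}(\dist(\gamma_0,y))\,\Pi\bigr)\leq\mm\quad\text{for }t\in[0,1].
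\end{equation}
\end{definition}

The space is \emph{infinitesimally Hilbertian} if $W^{1,2}(X)$ is a Hilbert space \cite{Gigli}. Both properties hold on complete Riemannian manifolds with $\Ric\geq K$ and dimension at most $N$, and on all $\RCD(K,N)$ spaces \cite{EKS,Rajala}. They also hold on some sub-Riemannian spaces, such as the Heisenberg groups.

\subsection{Main results}
We write $\Y^\lambda$ for the open $\lambda$-neighborhood of a set $\Y$.

\begin{theorem}[Stability]\label{t:main}
Let $(X,\dist,\mm)$ be an infinitesimally Hilbertian $\MCP(K,N)$ space. Let $\X,\Y\subset X$ be compact with $\diam(\X\cup\Y)\leq D$, and let $\rho\in\mathcal P(\X)$ satisfy $\rho\leq M_\rho\mm$. For every $\mu\in\mathcal P(\Y)$, the optimal plan from $\rho$ to $\mu$ is unique and induced by a map $T_\mu$. For all $\mu,\nu\in\mathcal P(\Y)$ and $0<\lambda\leq D$,
\begin{equation}\label{e:weak}
\rho\bigl(\{\dist(T_\mu,T_\nu)\geq\lambda\}\bigr)^2\leq C(K,N,D)\,\frac{M_\rho\,\mm(\Y^\lambda)}{\lambda^{N+1}}\,W_1(\mu,\nu).
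\end{equation}
Consequently, if $1\leq q<\infty$ and $2q\neq N+1$, then
\begin{equation}\label{e:Lq}
\|\dist(T_\mu,T_\nu)\|_{L^q(\rho)}\leq C\,W_1(\mu,\nu)^{1/\max(2q,\,N+1)},
\end{equation}
where $C$ depends only on $K,N,D,q$ and $M_\rho\mm(\Y^D)$. If $2q=N+1$, the same bound holds with an extra factor $(1+|\log W_1(\mu,\nu)|)^{1/q}$.

If moreover $\mm(\Y^\lambda)\leq L\lambda$ for all $\lambda\leq D$, then $N+1$ may be replaced by $N$ in these $L^q$ bounds, with $C$ also depending on $M_\rho L$.
\end{theorem}

There is no lower bound on the density, no John condition and no condition on $\partial\X$. Infinitesimal Hilbertianity cannot simply be dropped: the plane with the $\ell^\infty$ norm is $\MCP(0,2)$, and optimal maps are not unique there.

Our second result shows how close these exponents are to the truth. In parts (b) and (c) the targets are close even in $W_\infty$, and the maps are far apart even in $L^1$.

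\begin{theorem}[Sharpness]\label{t:sharp}\
\begin{enumerate}[(a)]
\item For the uniform measure on a square in $\R^2$, no bound of the form \eqref{e:Lq} holds with an exponent larger than $1/(2q)$.
\item For every real $N\geq3$ there are an infinitesimally Hilbertian $\MCP(0,N)$ space, data $\X,\Y,\rho$ as in Theorem \ref{t:main}, and $c_0>0$ with the following property. For all small $\delta>0$ there are $\mu,\nu\in\mathcal P(\Y)$ with
\[
W_\infty(\mu,\nu)\leq\delta,\qquad \rho\bigl(\{\dist(T_\mu,T_\nu)\geq c_0\delta^{1/N}\}\bigr)\geq c_0 .
\]
\item There is an absolute constant $C_*$ with the following property. For every integer $d\geq C_*$ there is $c_d>0$ such that, for all small $\delta>0$, some closed connected $d$-dimensional Riemannian manifold with $\Ric>0$ and diameter at most $1$ carries probability measures $\mu,\nu$ with
\[
W_\infty(\mu,\nu)\leq\delta,\qquad \|\dist(T_\mu,T_\nu)\|_{L^1(\rho)}\geq c_d\,\delta^{C_*/d}.
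\]
Here $\rho$ is the normalized Riemannian volume.
\end{enumerate}
\end{theorem}

Thus \eqref{e:Lq} is optimal when $N\geq2$ and $2q>N+1$. For $N\geq3$, the best exponent in the class of Theorem \ref{t:main} lies between
\[
\frac1{\max(2q,N+1)}\qquad\text{and}\qquad\frac1{\max(2q,N)}.
\]
The targets in (a) and (b) are carried by sets with $\mm(\Y^\lambda)\leq L\lambda$, for a fixed $L$. Under that condition the best exponent is therefore exactly $1/\max(2q,N)$. The examples in (b) also attain \eqref{e:weak} up to a constant. On manifolds the two theorems give the following.

\begin{corollary}[Closed manifolds]
Let $d\geq3$. Consider all closed connected $d$-manifolds with $\Ric\geq0$ and diameter at most $1$, with $\rho$ the normalized volume. Let $\alpha_d$ be the supremum of the $\alpha$ for which
\[
\|\dist(T_\mu,T_\nu)\|_{L^2(\rho)}\leq C(d,\alpha)\,W_1(\mu,\nu)^\alpha
\]
holds on all of them. Then $\frac1{d+1}\leq\alpha_d\leq\frac{C}{d}$, where $C$ is an absolute constant.
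\end{corollary}

Three questions are not settled here. We do not close the gap between $N$ and $N+1$ for general $\Y$. We do not find the best constant in the corollary. Finally, the manifold in (c) varies with $\delta$. On a single $\RCD(0,N)$ space we only show that the exponent can be as small as $1/(1+\sqrt{N-1})$, see Remark \ref{r:single}. This already rules out the exponent of \eqref{e:KLM} when $N>26$.

\subsection{Related works}
In Euclidean space, the exponent $1/6$ is due to Delalande and M\'erigot \cite{DM} for convex domains, and to Letrouit and M\'erigot \cite{LM} for John domains. M\'erigot \cite{Mer} then obtained $1/4$ for all bounded densities with compact support, which is sharp by an example of Letrouit \cite{Let}. Ford \cite{Ford} extended this to $L^q$ norms and to perturbations of both marginals. For uniform measures on convex bodies, the sharp exponent with respect to $W_2$ is $1/3$ \cite{OAI}.

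Han and Zhu \cite{HZ3} proved the exponent $1/4$ on each fixed Riemannian or fat sub-Riemannian manifold, with a constant depending on the structure. By Theorem \ref{t:sharp}(c), in high dimension that constant cannot be bounded in terms of Ricci curvature, dimension, diameter and density. The same authors proved stability of Kantorovich potentials on $\RCD(K,N)$ spaces \cite{HZ1,HZ2}, and of maps on Alexandrov spaces \cite{HZ1}. We do not consider potentials here.

The existence of optimal maps is known on $\RCD(K,N)$ spaces \cite{GRS} and on essentially non-branching $\MCP(K,N)$ spaces \cite{CM}. We do not need these results, because existence follows from our estimate.

\subsection{Proof strategy and organization of the paper}
Following M\'erigot \cite{Mer}, we control the maps by the defect in Kantorovich duality. We then have to bound the measure of the set of \emph{near ties}, that is, of points which have two distant and almost optimal destinations. This set is covered by sets on which the difference of two Hopf--Lax solutions is small. Such a difference is transported by the mean of the two gradients, and Laplacian comparison bounds the divergence of that field from above. The same linearization underlies the classical $L^1$ theory of Hamilton--Jacobi equations, see \cite{LT}. Section \ref{s:mono} turns it into a monotonicity formula, and Section \ref{s:stab} deduces Theorem \ref{t:main}.

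In Section \ref{s:sharp} we show conversely that near ties produce unstable maps, and we prove parts (a) and (b) of Theorem \ref{t:sharp}. Section \ref{s:riem} proves part (c). The difficulty there is that stretching the metric along geodesics at rate $J$ costs $J^2$ in the Riccati equation, which suggests a dimension of order $J^2$. We separate two bundles of geodesics at rate $J$ in dimension $O(J)$, by stretching the region between the bundles.

\subsection{Notation}
For a locally Lipschitz function $f$ on $X$, $|\nabla f|$ is its minimal weak upper gradient. On an infinitesimally Hilbertian space, $|\nabla f|^2$ polarizes to a symmetric bilinear form $\sca{\nabla f}{\nabla g}$, defined $\mm$-a.e. This form is local and obeys the chain and Leibniz rules \cite{Gigli}. We also use that $\MCP(K,N)$ spaces are proper and satisfy the Bishop--Gromov inequality \cite{Ohta}.

\section{Monotonicity along the Hopf--Lax semigroup}\label{s:mono}

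In this section and the next, $X$ is as in Theorem \ref{t:main}. For $f$ Lipschitz and $\tau>0$, let
\[
Q_\tau f(x):=\min_{y\in X}\bigl(f(y)+c(x,y)/\tau\bigr).
\]
If $f$ is $2$-Lipschitz, comparison with $y=x$ shows that
\begin{equation}\label{e:HL}
f-2\tau\leq Q_\tau f\leq f,\qquad\text{and every minimizer $y$ satisfies }\dist(x,y)\leq4\tau.
\end{equation}

\subsection{Laplacian comparison}
We write $\Delta v\leq g$ if $-\int\sca{\nabla\eta}{\nabla v}\dd\mm\leq\int\eta g\dd\mm$ for all compactly supported Lipschitz functions $\eta\geq0$. The next lemma follows Gigli's argument \cite{Gigli}. We include the proof to show that no non-branching assumption is needed.

\begin{lemma}\label{l:lap}
Let $v=\min_jv_j$ for finitely many functions $v_j=a_j+c(\cdot,y_j)$ with $a_j\in\R$. Let $\ell(x)$ be the largest value of $\dist(x,y_j)$ over the $j$ with $v_j(x)=v(x)$. Then $|\nabla v|=\dist(\cdot,y_j)$ a.e.\ on $\{v=v_j\}$, and $\Delta v\leq N(1+\kappa\ell)$.
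\end{lemma}

\begin{proof}
First let $v=c(\cdot,y)$, so that $\ell=\dist(\cdot,y)$. Let $A$ be a ball centered at $y$ and containing $\supp\eta$, and take $\Pi$ as in \eqref{e:mcp}. For $t\leq1/2$ we have $({\rm ev}_t)_\#\Pi\leq(1+Ct)\mm_{|A}$, so on $[0,1/2]$ the measure $\Pi$ is a multiple of a test plan. The definition of weak upper gradients and Young's inequality give, for every locally Lipschitz $w$,
\[
\limsup_{t\to0}\int\frac{w(\gamma_0)-w(\gamma_t)}t\dd\Pi\leq\frac12\int_A\bigl(|\nabla w|^2+\ell^2\bigr)\dd\mm .
\]
For $w=v$ the left side is a limit, equal to $\int_A\ell^2\dd\mm$. Since $|\nabla v|\leq\ell$, we get $|\nabla v|=\ell$ a.e. Taking $w=v+s\eta$ and letting $s\downarrow0$ then gives
\[
\limsup_{t\to0}\int\frac{\eta(\gamma_0)-\eta(\gamma_t)}t\dd\Pi\leq\int\sca{\nabla\eta}{\nabla v}\dd\mm .
\]
By \eqref{e:mcp}, $\int\eta(\gamma_0)\dd\Pi\geq\int\varsigma_{1-t}(\ell(\gamma_0))\eta(\gamma_t)\dd\Pi$. Moreover
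\[
\partial_t\varsigma_t(\ell)|_{t=1}=1+(N-1)\kappa\ell\coth(\kappa\ell)\leq N(1+\kappa\ell).
\]
Hence the last upper limit is at least $-\int N(1+\kappa\ell)\eta\dd\mm$. This proves the lemma for a single point.

In general, the formula for $|\nabla v|$ follows by locality. For $\beta>0$ put $p_j=e^{-\beta v_j}/\sum_ie^{-\beta v_i}$. Then
\[
\sum_j\sca{\nabla p_j}{\nabla v_j}=-\frac\beta2\sum_{i,j}p_ip_j|\nabla(v_i-v_j)|^2\leq0 .
\]
Testing the inequality for $v_j$ against $\eta p_j$ and summing over $j$ therefore gives
\[
-\int\sum_jp_j\sca{\nabla\eta}{\nabla v_j}\dd\mm\leq\int\eta\sum_jp_jN(1+\kappa\dist(\cdot,y_j))\dd\mm .
\]
As $\beta\to\infty$, $p_j\to0$ on $\{v_j>v\}$. We conclude by locality and dominated convergence.
\end{proof}

\subsection{The monotonicity formula}

\begin{proposition}\label{p:mono}
Let $f_1,f_2$ be $2$-Lipschitz, and assume that $|f_1-f_2|$ has bounded sublevel sets. Set $u_\tau=Q_\tau f_1-Q_\tau f_2$. Then for $0<\tau_0\leq1$ and $\eps>0$,
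\[
\mm(\{|u_1|\leq\eps\})\leq e^{5N\kappa}\,\tau_0^{-N}\,\mm(\{|u_{\tau_0}|\leq\eps\}).
\]
\end{proposition}

\begin{proof}
Let $\chi\in C^1_c(\R)$ be nonnegative. By \eqref{e:HL}, there is a ball $B(o,R)$ outside which $u_\tau$ stays at distance at least $1$ from $\supp\chi$, for all $\tau\leq1$. Let $F$ be a finite $\delta$-dense subset of $B(o,R+5)$, and set
\[
v_{i,\tau}=\min_{y\in F}\bigl(f_i(y)+c(\cdot,y)/\tau\bigr),\qquad w_\tau=v_{1,\tau}-v_{2,\tau}.
\]
As $\delta\to0$, $v_{i,\tau}(x)\to Q_\tau f_i(x)$ uniformly for $x\in B(o,R+1)$ and $\tau\in[\tau_0,1]$. For such $x,\tau$ and small $\delta$, every minimizer $y\in F$ then satisfies $\dist(x,y)\leq5\tau$. Let $\eta_\tau$ equal $\chi(w_\tau)$ on $B(o,R+1)$ and $0$ elsewhere. For small $\delta$ it vanishes outside $B(o,R)$ and is Lipschitz in $(\tau,x)$.

Wherever $\partial_\tau v_{i,\tau}(x)$ exists, it equals $-c(x,y)/\tau^2$ for every minimizer $y$. By Lemma \ref{l:lap}, $\partial_\tau v_{i,\tau}=-\frac12|\nabla v_{i,\tau}|^2$ a.e. Subtracting the two equations and using bilinearity,
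\[
\partial_\tau w_\tau=-\tfrac12\sca{\nabla w_\tau}{\nabla(v_{1,\tau}+v_{2,\tau})}.
\]
The chain rule and Lemma \ref{l:lap}, applied to $\tau v_{i,\tau}$, give for a.e.\ $\tau$
\[
\frac{\rm d}{{\rm d}\tau}\int\eta_\tau\dd\mm=-\frac12\int\sca{\nabla\eta_\tau}{\nabla(v_{1,\tau}+v_{2,\tau})}\dd\mm\leq\Bigl(\frac N\tau+5N\kappa\Bigr)\int\eta_\tau\dd\mm .
\]
We integrate over $[\tau_0,1]$, let $\delta\to0$, and finally let $\chi$ decrease to the indicator function of $[-\eps,\eps]$.
\end{proof}

\section{Stability of optimal transport maps}\label{s:stab}

By scaling the distance we assume $D=1$. Theorem \ref{t:main} follows from the next bound on near ties, which is proved in Section \ref{s:ties}.

\begin{proposition}\label{p:ties}
Let $f:X\to\R$ be $1$-Lipschitz and set $G(x,y)=f(y)+c(x,y)-Q_1f(x)\geq0$. For $\eps>0$ and $0<\lambda\leq1$, let $E(\eps,\lambda)$ be the compact set of $x\in\X$ for which there exist $y,y'\in\Y$ with
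\[
G(x,y)\leq\eps,\qquad G(x,y')\leq\eps,\qquad\dist(y,y')\geq\lambda .
\]
Then $\rho(E(\eps,\lambda))\leq C(K,N)\,M_\rho\,\mm(\Y^\lambda)\,\lambda^{-N-1}\eps$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}}
Kantorovich duality \cite[Theorem 5.10]{Villani} provides a $1$-Lipschitz function $\psi$ on $\Y$ with the following property. If $\phi(x)=\min_{y\in\Y}(c(x,y)-\psi(y))$, then every optimal plan from $\rho$ to $\mu$ is concentrated on $\{\phi(x)+\psi(y)=c(x,y)\}$. Extend $-\psi$ to the $1$-Lipschitz function
\[
f(y)=\min_{y'\in\Y}\bigl(\dist(y,y')-\psi(y')\bigr).
\]
For $x\in\X$, $y'\in\Y$ and $y\in X$ we have $c(x,y')-c(x,y)\leq\dist(x,y')\dist(y,y')\leq\dist(y,y')$. Hence $Q_1f=\phi$ on $\X$, and $G(x,y)=c(x,y)-\phi(x)-\psi(y)$ on $\X\times\Y$.

Letting $\eps\to0$ and then $\lambda\to0$ in Proposition \ref{p:ties}, we see that $G(x,\cdot)$ has exactly one zero $T_\mu(x)\in\Y$ for $\rho$-a.e.\ $x$. So the optimal plan is unique and is induced by $T_\mu$.

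The optimal cost is a $1$-Lipschitz function of the target for $W_1$, because $c(x,\cdot)$ is $1$-Lipschitz on $\Y$. Therefore
\[
\int G(x,T_\nu(x))\dd\rho(x)=\mathcal C(T_\nu)-\mathcal C(T_\mu)+\int\psi\dd(\mu-\nu)\leq2W_1(\mu,\nu).
\]
If $\dist(T_\mu(x),T_\nu(x))\geq\lambda$, then either $x\in E(\eps,\lambda)$ or $G(x,T_\nu(x))>\eps$. By Markov's inequality,
\[
\rho(\{\dist(T_\mu,T_\nu)\geq\lambda\})\leq CM_\rho\mm(\Y^\lambda)\lambda^{-N-1}\eps+2W_1(\mu,\nu)/\eps .
\]
Optimizing in $\eps$ proves \eqref{e:weak}. Finally,
\[
\int\dist(T_\mu,T_\nu)^q\dd\rho\leq q\int_0^1\lambda^{q-1}\min\bigl(1,CW_1(\mu,\nu)^{1/2}\lambda^{-(N+1)/2}\bigr)\dd\lambda,
\]
with $N$ in place of $N+1$ if $\mm(\Y^\lambda)\leq L\lambda$. Computing this integral gives the remaining assertions. \qed

\subsection{Proof of Proposition \ref{p:ties}}\label{s:ties}
Let $r=\lambda/7$. By the Bishop--Gromov inequality, $1\leq M_\rho\mm(\X)\leq CM_\rho\lambda^{-N}\mm(\Y^\lambda)$. We may therefore assume $\eps\leq r/2$.

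Fix $z\in\Y$ and write $d_z=\dist(\cdot,z)$. Let $E_z$ be the set of $x$ such that $G(x,y)\leq\eps$ and $G(x,y')\leq\eps$ for some $y,y'\in\Y$ with $d_z(y)\leq r$ and $d_z(y')\geq6r$. For $s\in[5r,6r]$ we set
\[
f_1=f+(d_z-r)_+,\qquad f_2^s=f+(s-d_z)_+,\qquad u^s_\tau=Q_\tau f_1-Q_\tau f_2^s .
\]
On $E_z$, both $Q_1f_1$ and $Q_1f_2^s$ lie between $Q_1f$ and $Q_1f+\eps$. Hence $E_z\subset\{|u_1^s|\leq\eps\}$ for every $s$.

Take $\tau=r/4$ and suppose that $|u^s_\tau(x)|\leq\eps$. By \eqref{e:HL}, $|f_1-f_2^s|(x)\leq r$, which forces $d_z(x)\leq4r$. Thus $f_2^s=f-d_z+s$ on $\overline B(x,4\tau)$, and \eqref{e:HL} gives
\[
u_\tau^s(x)=Q_\tau f_1(x)-Q_\tau(f-d_z)(x)-s .
\]
So for each $x$, the set of $s$ with $|u_\tau^s(x)|\leq\eps$ has length at most $2\eps$, and it is empty unless $x\in\overline B(z,4r)$. Averaging Proposition \ref{p:mono} over $s$, we obtain
\[
\mm(E_z)\leq e^{5N\kappa}\Bigl(\frac4r\Bigr)^N\frac{2\eps}r\,\mm(\overline B(z,4r)).
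\]
Let $z$ range over a maximal $r$-separated subset of $\Y$. The sets $E_z$ then cover $E(\eps,\lambda)$. The balls $B(z,r/2)$ are disjoint and contained in $\Y^\lambda$, and $\mm(\overline B(z,4r))\leq C\mm(B(z,r/2))$. Summing over $z$ finishes the proof. \qed

\section{Sharpness of the exponents}\label{s:sharp}

\subsection{Proof of Theorem \ref{t:sharp}(a)}
We recall an example with three atoms, of the kind used in \cite{OAI,HZ3}; see also \cite{Let}. On $[-1,1]^2$ consider the convex functions $\max(|x_1|,\eps)$ and $\max(|x_1|,\eps(1+x_2))$. Their gradients are optimal maps. The two targets differ only by an atom of mass $\eps$ moved a distance $\eps$, so $W_1\leq\eps^2$. The two maps differ by at least $1$ on a set of mass $\eps/2$. \qed

\subsection{From near ties to instability}

\begin{lemma}\label{l:inst}
Let $X,\X,\rho$ be as in Theorem \ref{t:main}. Let $\Y_0$ be the union of two disjoint compact sets $\Y_+$ and $\Y_-$, and let $P:\Y_0\to X$ be continuous and injective with $\dist(Py,y)\leq\delta$. Let $\omega:\X\to[-3,3]$ be Borel, and let $E_0,E_1\subset\X$ be disjoint Borel sets with
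\[
a_0:=\int_{E_1}\omega\dd\rho-\int_{E_0}\omega\dd\rho>0 .
\]
Assume that:
\begin{enumerate}[(i)]
\item $|c(x,Py)-c(x,y)-\delta\omega(x)|\leq a_0\delta/12$ for all $x\in\X$ and $y\in\Y_0$;
\item there are Borel maps $Y_\pm:E_0\cup E_1\to\Y_\pm$ such that $(Y_\pm)_\#\rho_{|E_0}=(Y_\pm)_\#\rho_{|E_1}$ and $c(x,Y_\pm(x))\leq\min_{\Y_0}c(x,\cdot)+a_0\delta/12$.
\end{enumerate}
Then there are $\mu_\pm\in\mathcal P(\Y_0\cup P\Y_0)$ with $W_\infty(\mu_+,\mu_-)\leq\delta$ and
\[
\rho\bigl(\{\dist(T_{\mu_+},T_{\mu_-})\geq\dist(\Y_+,\Y_-)-2\delta\}\bigr)\geq a_0/6 .
\]
\end{lemma}

\begin{proof}
We may assume $\dist(\Y_+,\Y_-)>2\delta$. For $j=0,1$, let $S_j$ equal $Y_+$ on $E_j$, $Y_-$ on $E_{1-j}$, and a fixed Borel nearest point projection onto $\Y_0$ elsewhere. By (ii), $S_0$ and $S_1$ push $\rho$ to the same measure $\mu$. Let $P_\pm$ equal $P$ on $\Y_\pm$ and the identity on $\Y_\mp$. These maps are injective. Set $\mu_\pm=(P_\pm)_\#\mu$ and $R_\pm=P_\pm^{-1}\circ T_{\mu_\pm}$. Clearly $W_\infty(\mu_+,\mu_-)\leq\delta$.

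For $S:\X\to\Y_0$ put $F(S)=\int_{\{S\in\Y_+\}}\omega\dd\rho$. By (i), up to errors of at most $a_0\delta/12$,
\[
\mathcal C(P_+\circ S)=\mathcal C(S)+\delta F(S),\qquad \mathcal C(P_-\circ S)=\mathcal C(S)+\delta\int\omega\dd\rho-\delta F(S).
\]
By (ii), $\mathcal C(S_j)\leq\mathcal C(R_\pm)+a_0\delta/12$. We compare the optimal map $P_+\circ R_+$ with $P_+\circ S_0$, and $P_-\circ R_-$ with $P_-\circ S_1$. This gives
\[
F(R_+)\leq F(S_0)+a_0/4,\qquad F(R_-)\geq F(S_1)-a_0/4 .
\]
Since $F(S_1)-F(S_0)=a_0$, we get $F(R_-)-F(R_+)\geq a_0/2$. Hence exactly one of $R_+,R_-$ lies in $\Y_+$ on a set of mass at least $a_0/6$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}(b)}
Let $\alpha=N/2-1\geq1/2$. We use the Grushin half-plane $X=[0,\infty)\times\R$, which is the completion of $\{r>0\}$ for
\[
g={\rm d}r^2+r^{-2\alpha}{\rm d}z^2,\qquad\text{with}\quad\mm={\rm d}r\dd z .
\]
It is infinitesimally Hilbertian, being Riemannian on an open set of full measure. The dilations $(r,z)\mapsto(sr,s^{1+\alpha}z)$ show that
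\begin{equation}\label{e:snow}
\dist((0,z),(0,z'))=c_\alpha|z-z'|^{2/N},\qquad c_\alpha>0 .
\end{equation}

The next lemma is due to Rizzi \cite{Rizzi} when $\alpha=1$. See \cite{AB} for related Grushin spaces.

\begin{lemma}
The space $X$ satisfies $\MCP(0,N)$.
\end{lemma}

\begin{proof}
The half-planes $\{r\geq r_0\}$ with $r_0>0$ are convex, because $(r,z)\mapsto(\max(r,r_0),z)$ strictly shortens a curve that leaves one and returns. Along a unit speed geodesic in $\{r>0\}$ there is a constant $p$ such that
\begin{equation}\label{e:geo}
\dot z=pr^{2\alpha},\qquad\dot r^2+p^2r^{2\alpha}=1,\qquad\ddot r=-\alpha p^2r^{2\alpha-1}.
\end{equation}
The Gauss curvature is $-\alpha(\alpha+1)/r^2$. In polar coordinates around an interior point, the density of $\mm$ is $\mathcal J=r^\alpha j$, where $j$ solves the Jacobi equation with $j(0)=0$. By \eqref{e:geo}, that equation reads
\[
r\ddot{\mathcal J}-2\alpha\dot r\dot{\mathcal J}+\ddot r\mathcal J=0 .
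\]
Let $l(t)=r(0)+\dot r(0)t$. Up to a constant factor, the solution is $\mathcal J(t)=\int_0^tl\,r^{2\alpha-1}$, as one checks using the identity $\dot r(0)r-l\dot r=\alpha p^2\mathcal J$.

The functions $l\geq r$ are positive and concave, so $l/t$ and $r/t$ are nonincreasing. Hence $\dot{\mathcal J}/t^{2\alpha}$ is nonincreasing, and so is $\mathcal J/t^{N-1}$. This is \eqref{e:mcp} for interior points $y$. For boundary points we take weak limits of the measures $\Pi$.
\end{proof}

Let $w=1/100$, and let $\rho$ be uniform on $\X=[2,3]\times[0,w]$. Set $\omega=-r$, $E_1=\X\cap\{r<5/2\}$ and $E_0=\X\setminus E_1$, so that $a_0=1/4$. Write $\delta=400\eps^2$. Let $\Y_+$ and $\Y_-$ consist of the points $(0,j\eps)$ with $0\leq j\eps\leq w$ and $j$ even and odd, respectively. Let $P(0,z)=(\delta,z)$. For $x=(r,z)\in\X$ and $y\in\Y_0$ we have $r\leq\dist(x,y)\leq r+w$.

Choose $Y_\pm(x)=(0,z_\pm)\in\Y_\pm$ depending only on $z$, with $|z_\pm-z|\leq2\eps$. The broken line from $x$ through $(1,z_\pm)$ to $(0,z_\pm)$ has length at most $r+2\eps^2$. This gives condition (ii) of Lemma \ref{l:inst}.

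For (i), take a minimizing geodesic from $x$ to $y\in\Y_0$. By convexity and \eqref{e:snow}, it meets $\{r=0\}$ only at its end. It thus satisfies \eqref{e:geo}, with $|p|\leq1$ since it starts in $\{r\geq2\}$. Its point at distance $\delta$ from $y$ has $r=\delta(1-o(1))$, and its $z$-coordinate is within $\delta^{1+2\alpha}$ of that of $y$. This point is at distance $o(\delta)$ from $Py$. Together with the triangle inequality, this gives $\dist(x,Py)=\dist(x,y)-\delta+o(\delta)$ uniformly. Hence
\[
|c(x,Py)-c(x,y)+\delta r|\leq(w+o(1))\delta,
\]
which is (i). By \eqref{e:snow}, $\dist(\Y_+,\Y_-)$ is a constant multiple of $\delta^{1/N}$. Lemma \ref{l:inst} now proves (b) with $\Y=[0,1]\times[0,w]$. The targets are carried by $\{0,\delta\}\times[0,w]$. \qed

\begin{remark}\label{r:single}
Replace $\mm$ by $r^{2\alpha^2+\alpha}{\rm d}r\dd z$, and now let $N=(2\alpha+1)^2+1\geq5$. The $N$-Bakry--\'Emery tensor has eigenvalues $0$ and $\alpha(\alpha+1)(2\alpha-1)/r^2$. So the space is $\RCD(0,N)$, as a limit of the convex sets $\{r\geq r_0\}$. Such spaces were introduced in \cite{PW,DHPW}. The source $\rho$ still has bounded density, and the same targets exclude every exponent above $1/(2\alpha+2)=1/(1+\sqrt{N-1})$.
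\end{remark}

\section{Instability on manifolds of positive Ricci curvature}\label{s:riem}

We prove Theorem \ref{t:sharp}(c). We first build a weighted manifold with corners $X$. It is a thin tube whose cross-section is a product of $J$ blocks of very different sizes. Two bundles of minimizing geodesics initially differ only in the smallest block. Each block multiplies their separation by a large number $\Lambda$ and then passes it to the next block. Using the curvature of a small cross-section to absorb error terms is a standard device, see for instance \cite{CN}.

The parameters are chosen in the following order: a large absolute constant $k$, then $J\geq1$, then $\Lambda\to\infty$. Constants $C_0$ are independent of all three. Constants $C$ may depend on $k$ only. The symbols $O_J$ and $o$ refer to $\Lambda\to\infty$ with $k,J$ fixed, and are uniform on $X$.

\subsection{Construction of the space}

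\subsubsection{Blocks}
Let $\Sp\subset\R^3$ be the unit sphere, with metric $g_\Sp$. On $\Sp$ we set
\[
\zeta(x)=x\cdot e_3,\qquad s=\sqrt{1-\zeta^2},\qquad W=\nabla(\zeta^2/2).
\]
The field $W$ points toward the poles $\pm e_3$, and
\begin{equation}\label{e:Sigma}
\Sigma:=g_\Sp+\tfrac12\mathcal L_Wg_\Sp=s^2g_\Sp+{\rm d}\zeta^2,\qquad\tr\Sigma=3s^2 .
\end{equation}
Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix a smooth function $\mathcal A\geq1$ with $\mathcal A(\eta)=1$ for $\eta\leq1$ and $\mathcal A(\eta)=\eta$ for $\eta\geq2$. Put $\theta=k^{-2/3}$. For $r>0$, define a metric and a potential at $(y,x)\in(0,\infty)\times\Sp$ by
\[
h^r={\rm d}y^2+\theta^2A^2g_\Sp,\qquad f^r=k\log(1+r/y)-\log y,\qquad\text{where }\eta=y/r,\quad A=r\mathcal A(\eta).
\]
This is a cylinder for $\eta\leq1$, and a cone independent of $r$ for $\eta\geq2$. We use the functions
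\[
\alpha=\frac1{1+\eta},\qquad\beta=r\partial_r\alpha=\frac\eta{(1+\eta)^2},\qquad a=r\partial_r\log A=1-\frac{\eta\mathcal A'}{\mathcal A}.
\]

Write a tangent vector as $v=\xi\,y\partial_y+v'$ with $v'\in T\Sp$, and set $\|v\|^2=\xi^2+g_\Sp(v',v')$. The warped product formulas give
\[
(\Ric_{h^r}+\nabla^2f^r)(v,v)=\Bigl(1+k(\alpha+\beta)-\frac{2\eta^2\mathcal A''}{\mathcal A}\Bigr)\xi^2+\bigl(1-\theta^2B\bigr)g_\Sp(v',v'),
\]
where $B=\mathcal A'^2+\mathcal A\mathcal A''+(k\alpha+1)\mathcal A\mathcal A'/\eta$ satisfies $|B|\leq C_0k$. We have $\alpha\geq\beta$, and $\beta\geq2/9$ on the support of $\mathcal A''$. Since $k\theta^2\to0$ as $k\to\infty$, for large $k$ we obtain
\begin{equation}\label{e:static}
(\Ric_{h^r}+\nabla^2f^r)(v,v)\geq\tfrac34\|v\|^2+\tfrac32k\beta\xi^2 .
\end{equation}

\subsubsection{The tube}
Let $\ell_i=\Lambda^{i-J-5}$ for $1\leq i\leq J+1$, so that $\ell_{J+1}=\Lambda^{-4}$. Let
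\[
Z=\prod_{i=1}^J\bigl([\ell_i/2,4\ell_{i+1}]\times\Sp\bigr),\qquad X=[-3,-\Lambda^{-3}/4]\times Z,
\]
with coordinates $t$ and $z=(y_i,x_i)_i$. Below we choose functions $r_i(t)\in[\ell_i,\ell_{i+1}]$, a time-dependent vector field $b$ on $Z$, and a function $V\geq1$. Given these and a number $p>0$, we set
\[
h_t=\bigoplus_ih^{r_i(t)},\qquad g=V^2{\rm d}t^2+h_t({\rm d}z-b\dd t,\,{\rm d}z-b\dd t),
\]
\[
f=\sum_if^{r_i(t)}(y_i),\qquad\Phi=f-p\log|t| .
\]
We equip $X$ with the length distance of $g$, and with the probability measure $\mm$ proportional to $e^{-\Phi}{\rm vol}_g$. The field $U=\partial_t+b$ is normal to the slices and has length $V$. For $v=(v_i)\in TZ$ we put $\|v\|^2=\sum\|v_i\|^2$. Note that
\begin{equation}\label{e:small}
|v|_{h_t}\leq C\Lambda^{-4}\|v\|\leq C\Lambda^{-1}|t|\,\|v\| .
\end{equation}

For $t\leq-1$ we take $r_i=\ell_i$, $b=0$ and $V=1$. From $t=-1$ on, a sequence of stages takes place. A stage of \emph{amplitude} $L$ and \emph{duration} $T\geq1$ starting at $t_0$ occupies the interval $[t_0,e^{-T}t_0]$. It is driven by the function $\sigma(t)=L\chi(1+T^{-1}\log(t_0/t))$, which satisfies
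\begin{equation}\label{e:sigma}
|t\dot\sigma|+|t^2\ddot\sigma|\leq C_0L/T .
\end{equation}
During a stage the $r_i$ are constant and $V=1$, unless we say otherwise.

\smallskip
\emph{Focusing} has $L=\log(\Lambda/3)$ and $T=\log\Lambda$. We take
\[
b=-\dot\sigma\sum_i\chi(y_i/\ell_i-1)\,\chi(4-y_i/\ell_{i+1})\,y_i\partial_{y_i}.
\]

\emph{Inflation of block $i$} has $L=\log\Lambda$ and $T=(\log\Lambda)/J$. With $\eta,a,s,W$ referring to block $i$, we take
\[
r_i=\ell_ie^\sigma,\qquad b=\dot\sigma aW,\qquad V=1+\theta^2\dot r_i^2u,\qquad u=(1-\eta)s^4\chi(s/\eta).
\]
The function $u$ is smooth and nonnegative. It vanishes when $s\leq\eta$, and in particular when $\eta\geq1$.

\emph{Transfer from block $i$ to block $i+1$} has $L=\pi/2$ and $T=1$. Let $\Omega$ be the rotation field about $e_2$ whose flow at time $\pm\pi/2$ sends $e_1$ to $\pm e_3$. We take
\[
b=\dot\sigma\,\zeta(x_i)\,\chi(y_{i+1}/\ell_{i+1}-1)\,\chi(8-y_{i+1}/\ell_{i+1})\,\Omega(x_{i+1}).
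\]

Focusing comes first. Then blocks $1,\dots,J$ are inflated in turn, with a transfer between any two consecutive inflations. The total duration is $2\log\Lambda+J-1$, so all stages end before $t=-\Lambda^{-3}$. Afterwards $r_i=\ell_{i+1}$, $b=0$ and $V=1$. All the data are smooth.

\subsection{Curvature estimates}
Let $\nn=U/V$ and $\mathcal R=\Ric_g+\nabla_g^2f$. The point of the next proposition is that the loss in $\mathcal R$ is linear in $J$, although $t^2\dot\sigma^2$ is of order $J^2$ during inflation.

\begin{proposition}\label{p:curv}
There are absolute constants $k$ and $C_1\geq1$ such that, for every $J$, all large $\Lambda$ and all $w=\tau\nn+v$ with $v\in TZ$,
\[
\mathcal R(w,w)\geq\tfrac14\|v\|^2-C_1J\frac{\tau^2}{t^2},\qquad|{\rm d}f(w)|^2\leq C_1\Bigl(J\|v\|^2+J^2\frac{\tau^2}{t^2}\Bigr).
\]
\end{proposition}

\begin{proof}
We have $|y\partial_yf^r|\leq k+1$, and $|Uf|\leq CJ/|t|$ in every stage. This gives the second bound.

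Let $S=\frac12(\partial_th_t+\mathcal L_bh_t)$ and $H=\tr S-Uf$. The slices have second fundamental form $S/V$. In what follows $\nabla$, $\Delta$, $\dv$ and norms of tensors refer to $h_t$. The Riccati, Codazzi and Gauss equations give
\begin{align}
\mathcal R(\nn,\nn)&=-V^{-1}U(H/V)-V^{-2}|S|^2-V^{-1}\Delta V+V^{-1}\sca{\nabla f}{\nabla V},\label{e:nn}\\
\mathcal R(\nn,v)&=\dv(S/V)(v)-V^{-1}S(\nabla f,v)-v(H/V),\label{e:nv}\\
\mathcal R(v,v)&=(\Ric_{h_t}+\nabla^2f)(v,v)-V^{-1}\bigl(\nabla^2V+\mathcal L_U(S/V)\bigr)(v,v)\notag\\
&\qquad+V^{-2}\bigl(2|Sv|^2-HS(v,v)\bigr).\label{e:vv}
\end{align}
Call a contribution to $\mathcal R(w,w)$ \emph{negligible} if it is $o(\|v\|^2+\tau^2/t^2)$. The descriptions below show that in every stage
\[
|S|+|H|=O_J(|t|^{-1}),\qquad|\nabla^2V|+|\mathcal L_U(S/V)|=O_J(t^{-2}).
\]
By \eqref{e:small}, all terms of \eqref{e:vv} after the first are then negligible. The first term is bounded below by \eqref{e:static}, summed over the blocks. Outside the stages there is nothing more to prove.

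\smallskip
\emph{Focusing.} Here $S=\dot\sigma\bigoplus S_i$ and $H=\dot\sigma\sum H_i$. The terms $S_i,H_i$ depend only on block $i$ and are supported in its conical part. By scaling, their derivatives of order $j\leq1$ are bounded by $Cy_i^{-j}$. With \eqref{e:sigma}, \eqref{e:nn} and \eqref{e:nv} we get
\begin{equation}\label{e:slow}
\mathcal R(\nn,\nn)\geq-CJ/t^2,\qquad|\mathcal R(\nn,v)|\leq C\sum_i\|v_i\|/|t|\leq C\sqrt J\,\|v\|/|t| .
\end{equation}
The claim follows from \eqref{e:static} and Young's inequality.

\smallskip
\emph{Transfer.} Here $H=0$, only two blocks are involved, and $r_i=r_{i+1}=\ell_{i+1}$. Divide lengths by $\ell_{i+1}$. On these two blocks, the metric and $b/\dot\sigma$ become independent of $\Lambda$ and $J$. They extend smoothly to the compact set $\{0\leq y_i\leq4,\ 2\leq y_{i+1}\leq7\}$, which contains the support of $b$. The derivative $\partial_{y_i}f$ is unbounded there, but it does not enter \eqref{e:nv}, because $S(\partial_{y_i},\cdot)=0$. Hence \eqref{e:slow} holds again.

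\smallskip
\emph{Inflation.} We drop the index of the active block. By \eqref{e:Sigma}, $S=\dot\sigma S_0$ and $H=\dot\sigma(3as^2-k\alpha)$, where
\[
S_0=\theta^2A^2\Bigl(a\Sigma+\tfrac12(\partial_ya)\,\zeta\,({\rm d}y\otimes{\rm d}\zeta+{\rm d}\zeta\otimes{\rm d}y)\Bigr).
\]
A direct computation gives
\begin{align*}
|S_0|^2&=5a^2s^4+\tfrac12\theta^2A^2(\partial_ya)^2\zeta^2s^2,\\
(\dv S_0)(v)&=a(\dv_\Sp\Sigma)(v')+\Bigl(\tfrac12\partial_ya\,\dv_\Sp W-3as^2\frac{\partial_yA}A\Bigr)y\xi+\frac{\theta^2\,\partial_y(A^4\partial_ya)}{2A^2}\,\zeta\dd\zeta(v').
\end{align*}
Define $\mathcal E=s^2$ for $\eta\leq1$, $\mathcal E=1$ for $1<\eta\leq2$, and $\mathcal E=0$ for $\eta>2$. Recall that $a=1$ and $\partial_yA=0$ for $\eta\leq1$, and that $a=0$ for $\eta\geq2$. Also $|\dv_\Sp\Sigma|\leq C_0s$ and $k\theta^2\leq1$. It follows that
\begin{equation}\label{e:err}
\begin{gathered}
|S_0|^2\leq C_0\mathcal E,\qquad|U(as^2)|\leq C_0|\dot\sigma|\mathcal E,\\
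|(\dv S_0)(v)|+|S_0(\nabla f,v)|+|v(as^2)|\leq C_0\sqrt{\mathcal E}\,\|v\| .
\end{gathered}
\end{equation}

We turn to $V$. The derivatives of $\chi(s/\eta)$ are supported in $\{\eta\leq s\leq2\eta\}$. So the derivatives of $u$ of order $j\leq2$ in $(\eta,x)$ are bounded by $C_0s^{4-j}$. Moreover $\partial_\eta u\leq0$, and $\partial_\eta u=-s^4$ when $s\geq2\eta$. On the support of $u$ the block is a cylinder and $\alpha\geq1/2$. Since $V\leq2$ for large $\Lambda$, we get
\begin{equation}\label{e:lapse}
\begin{gathered}
|\Delta V|=\dot\sigma^2|\theta^2\partial_\eta^2u+\Delta_\Sp u|\leq C_0\dot\sigma^2\mathcal E,\\
V^{-1}\sca{\nabla f}{\nabla V}=\frac{\dot\sigma^2\theta^2(k\alpha+1)|\partial_\eta u|}{V\eta}\geq\dot\sigma^2\,\frac{k\theta^2|\partial_\eta u|}{4\eta}.
\end{gathered}
\end{equation}
The same bounds on $u$ give $|\nabla^2V|=O_J(t^{-2})$ and
\begin{equation}\label{e:V}
V-1+|t\,UV|=O_J(\Lambda^{-2}),\qquad|vV|+|t\,S(\nabla V,v)|=O_J(\Lambda^{-2})\|v\| .
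\end{equation}
We may thus replace the factors $1/V$ by $1$ in \eqref{e:nn} and \eqref{e:nv} at negligible cost. The exception is the last term of \eqref{e:nn}, for which we use \eqref{e:lapse}.

Set
\[
\Gamma=k\beta+\frac{k\theta^2|\partial_\eta u|}{4\eta},\qquad\hat\tau=\dot\sigma\tau .
\]
We have $U\alpha=\dot\sigma\beta$ and $v\alpha=-\beta\xi$. Combining \eqref{e:static}, \eqref{e:err} and \eqref{e:lapse}, we find up to negligible terms
\begin{align*}
\mathcal R(w,w)&\geq\tfrac34\|v\|^2+\tfrac32k\beta\xi^2+(\Gamma-C_0\mathcal E)\hat\tau^2-2k\beta|\hat\tau\xi|-C_0\sqrt{\mathcal E}\,|\hat\tau|\,\|v\|-C|\ddot\sigma|\tau^2\\
&\geq\tfrac12\|v\|^2+\bigl(\tfrac13\Gamma-(C_0+C_0^2)\mathcal E\bigr)\hat\tau^2-C|\ddot\sigma|\tau^2 .
\end{align*}

It remains to show that $\Gamma\geq k\theta\mathcal E/8$. There are three cases.
\begin{itemize}
\item If $1<\eta\leq2$, then $\beta\geq2/9$.
\item If $\eta\leq1$ and $s\leq2\eta$, then $\beta\geq\eta/4\geq s^2/8$.
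\item If $s\geq2\eta$, then $\Gamma\geq\frac k4(\eta+\theta^2s^4/\eta)\geq k\theta s^2/2$.
\end{itemize}
Since $k\theta=k^{1/3}$, the coefficient of $\hat\tau^2$ is nonnegative once $k$ is a large enough absolute constant. Finally $|\ddot\sigma|\leq C_0J/t^2$ by \eqref{e:sigma}, which concludes the proof.
\end{proof}

We now fix $p=4C_1J$. By \eqref{e:nn}--\eqref{e:vv}, \eqref{e:small} and \eqref{e:V}, the Hessian of $-p\log|t|$ at $w$ equals $p\tau^2/t^2$ up to negligible terms. For every integer $n\geq32C_1J$ and large $\Lambda$, Proposition \ref{p:curv} therefore gives, for $w\neq0$,
\begin{equation}\label{e:BE}
\Bigl(\Ric_g+\nabla_g^2\Phi-\frac{{\rm d}\Phi^2}n\Bigr)(w,w)\geq\Bigl(\frac3{16}-o(1)\Bigr)\|v\|^2+\Bigl(2C_1J-\frac J{16}-o(1)\Bigr)\frac{\tau^2}{t^2}>0 .
\end{equation}

\subsection{Approximation by closed manifolds}

\begin{lemma}\label{l:close}
For $n$ and $\Lambda$ as in \eqref{e:BE}, $(X,\dist,\mm)$ is a measured Gromov--Hausdorff limit of closed connected manifolds of dimension $d=3J+3+n$ with $\Ric>0$, endowed with their normalized volumes. In particular $X$ is $\RCD(0,d)$.
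\end{lemma}

\begin{proof}
Here $X$ is fixed. We use small parameters $\eps_4\ll\eps_3\ll\eps_2\ll\eps_1$. Constants $c',C'$ may depend on $X$, $\eps_1$ and $\eps_2$.

The faces of $X$ are convex. Indeed, near the two $t$-faces the metric is a product. Near a $y_i$-face it has the form ${\rm d}y_i^2+g_{y_i}$, where
\[
\partial_{y_i}g_{y_i}=2V\partial_{y_i}V\dd t^2\leq0\ \text{ at }y_i=\ell_i/2,\qquad\partial_{y_i}g_{y_i}=2\theta^2y_i\,g_\Sp\geq0\ \text{ at }y_i=4\ell_{i+1}.
\]
Let $\varphi$ be the sum of the squared distances of the coordinates $t,y_i$ to the midpoints of their ranges. Its outward normal derivative is positive on every face. We replace $g$ by $e^{\eps_1\varphi}g$. This makes all faces strictly convex and preserves the positivity in \eqref{e:BE}.

Let $s_j\geq0$ be the affine coordinate vanishing on the $j$-th face. Near that face, $L\,{\rm d}s_j^2-\nabla^2s_j$ is positive definite for some $L$. Let $\psi(s)=2\exp\bigl(3-3/(1-s/\eps_2)\bigr)$ for $s<\eps_2$, and $\psi(s)=0$ otherwise. Then $\psi(0)=2$ and $\psi''\geq-\psi'/\eps_2\geq0$ on $[0,\infty)$. Hence, for small $\eps_2$, the function $\Psi=\sum_j\psi(s_j)$ satisfies $\nabla^2\Psi\geq c'|\nabla\Psi|\,g$. Consider the smooth closed connected hypersurface
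\[
\mathcal N=\{\widetilde\Psi=1\}\subset X\times\R^3,\qquad\widetilde\Psi(x,v)=\Psi(x)+|v|^2/\eps_3^2 .
\]

Its second fundamental form is $\II=\nabla^2\widetilde\Psi/|\nabla\widetilde\Psi|$. So $\II$ is at least $c'$ times the length of the $X$-component of the unit normal. Since $|\nabla\widetilde\Psi|\leq C'/\eps_3$, we also have $\II\geq c'/\eps_3$ on $T\mathcal N\cap\R^3$. This subspace has dimension at least two, so $(\tr\II)\II-\II^2\geq(c'/\eps_3)\II$. By the Gauss equation, the tensor $\Ric+\nabla^2\Phi-{\rm d}\Phi^2/n$ of $\mathcal N$ exceeds that of $X\times\R^3$ by at least $(c'/\eps_3-C')\II$. It is therefore positive definite for small $\eps_3$.

As in \cite{Lott}, we equip $M=\mathcal N\times S^n$ with the metric $g_{\mathcal N}+\eps_4^2e^{-2\Phi/n}g_{S^n}$. Its Ricci tensor has no mixed terms. It equals the preceding tensor on $T\mathcal N$, and it is positive on $TS^n$ for small $\eps_4$.

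It remains to check the convergence. The projection $M\to X$ does not increase lengths, and its fibers are small. Over the box $\{s_j\geq\eps_2\ \forall j\}$, which is almost isometric to $X$, the hypersurface $\mathcal N$ is a product with a small round sphere. Every point of $\mathcal N$ is joined to this part by a short path, obtained by increasing the $s_j$ and moving $v$ radially. Finally, put $F=(1-\Psi)_+$. The projected volume has density proportional to $(F^2+\eps_3^2F|\nabla F|^2/4)^{1/2}e^{-\Phi}$, so after normalization it converges to $\mm$. The last assertion of the lemma is the stability of the $\RCD$ condition \cite{EKS}.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:sharp}(c)}

\subsubsection{Two bundles of minimizing geodesics}
Let $Z_0\subset Z$ be the set where $\ell_{i+1}\leq y_i\leq2\ell_{i+1}$ for all $i$, and $x_i$ is within angle $\pi/8$ of $e_1$ for all $i\geq2$. For $z\in Z_0$, let $z^\pm$ be obtained from $z$ by replacing $x_1$ with $\pm e_3$. We follow the integral curve of $U$ from $(-1,z^\pm)$ up to $t_*=-\Lambda^{-3}/2$, and call its endpoint $Y_\pm(z)$.

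\begin{lemma}\label{l:bundle}
Along these curves $V=1$. At their endpoints, $x_J$ is within angle $o(1)$ of $\pm e_3$.
\end{lemma}

\begin{proof}
Focusing brings each $y_i$ into $[3\ell_i,6\ell_i]$, and the $y_i$ are constant afterwards. Suppose that, when block $i$ starts to inflate, the angle $\vartheta$ between $x_i$ and $\pm e_3$ is at most $\pi/4$. This is true for $i=1$.

During the inflation, $\dot\vartheta=-\dot\sigma a\sin\vartheta\cos\vartheta$ and $\dot A=\dot\sigma aA$. So $A\tan\vartheta$ is constant. Initially $A=y_i$, and $A\geq r_i$ at all times. Hence
\[
s\leq\tan\vartheta\leq y_i/A\leq\eta,
\]
which means that $u=0$ along the curve. At the end of the inflation, $\tan\vartheta\leq6/\Lambda$. The next transfer therefore rotates $x_{i+1}$ by the angle $\pm\pi/2+o(1)$, and leaves it within $\pi/8+o(1)$ of $\pm e_3$. We conclude by induction.
\end{proof}

\subsubsection{Instability on $X$}
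We apply Lemma \ref{l:inst} with
\[
\X=X,\quad\rho=\mm,\quad\Y_\pm=Y_\pm(Z_0),\quad\omega=|t|,\quad\delta=\Lambda^{-2J-4},\quad P(t_*,z)=(t_*+\delta,z).
\]
On $[-3,-2]\times Z_0$ the measure $\mm$ is a product. We cut this set at the median of $t$ into two pieces $E_0,E_1$, with $|t|$ larger on $E_1$, and we regard $Y_\pm$ as maps of $(t,z)$. At every time, block $i$ has weighted volume at most $C\ell_{i+1}^4$. For $t\leq-1$, the corresponding factor of $Z_0$ has weighted volume at least $\ell_{i+1}^4/C$. Hence $a_0$ is bounded below by a positive constant depending only on $J$.

We check (ii). The equality of image measures holds because $Y_\pm$ does not depend on $t$. Since $V\geq1$, the function $t$ is $1$-Lipschitz, so $\dist((t,z),\Y_0)\geq t_*-t$. For $(t,z)\in E_0\cup E_1$, we go to $(-1,z^\pm)$ inside the product region and then follow $U$. By Lemma \ref{l:bundle},
\[
\dist((t,z),Y_\pm(z))\leq\sqrt{(1+t)^2+C\ell_2^2}+t_*+1\leq t_*-t+C\ell_2^2 .
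\]
As $\ell_2^2=\Lambda^{-2J-6}=o(\delta)$, condition (ii) follows.

We check (i). Let $x=(t,z)\in X$ and $y\in\Y_0$. The slices have diameter $O_J(\Lambda^{-4})$ and $V=1+o(1)$, so $\dist(x,y)=|t|+o(1)$. If $t>-\Lambda^{-3}$, both $c(x,Py)-c(x,y)$ and $\delta\omega(x)$ are $o(\delta)$.

Otherwise, consider the part of a minimizing curve from $x$ to $Py$ after its last crossing of $\{t=-\Lambda^{-3}\}$. It lies in a product region, so its length is $\sqrt{(L+\delta)^2+L'^2}$ with $L=\Lambda^{-3}/2$ and $L'=o(L)$. We can replace it by a curve of length $\sqrt{L^2+L'^2}$ ending at $y$. Hence
\[
(1-o(1))\delta\leq\dist(x,Py)-\dist(x,y)\leq\delta,
\]
and $c(x,Py)-c(x,y)=\delta(|t|+o(1))$. This is (i).

In the region $t\geq-\Lambda^{-3}$ the metric dominates $\theta^2\Lambda^{-8}g_\Sp$ in the variable $x_J$. A curve from $\Y_+$ to $\Y_-$ that leaves this region has length at least $\Lambda^{-3}$. By Lemma \ref{l:bundle}, $\dist(\Y_+,\Y_-)\geq\theta\Lambda^{-4}$. Lemma \ref{l:inst} now provides $\mu_\pm$ with
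\begin{equation}\label{e:final}
W_\infty(\mu_+,\mu_-)\leq\delta,\qquad\|\dist(T_{\mu_+},T_{\mu_-})\|_{L^1(\mm)}\geq c_J\Lambda^{-4}=c_J\,\delta^{2/(J+2)},
\end{equation}
where $c_J>0$ depends only on $J$.

\subsubsection{Instability on closed manifolds}
Let $M_j\to X$ be the manifolds of Lemma \ref{l:close}, with normalized volumes $\rho_j$. Push $\mu_\pm$ to $M_j$ by Borel approximate isometries. The resulting measures $\mu_\pm^j$ satisfy $W_\infty(\mu_+^j,\mu_-^j)\leq2\delta$ for large $j$.

Project the measures $({\rm Id},T_{\mu_+^j},T_{\mu_-^j})_\#\rho_j$ to $X^3$ and consider any limit point. By stability of optimal plans \cite[Chapter 28]{Villani}, its $(1,2)$ and $(1,3)$ marginals are optimal plans from $\mm$ to $\mu_+$ and to $\mu_-$. By the uniqueness in Theorem \ref{t:main}, the limit is $({\rm Id},T_{\mu_+},T_{\mu_-})_\#\mm$. So the lower bound in \eqref{e:final} holds on $M_j$ for large $j$, with $c_J/2$ in place of $c_J$. Dividing all lengths by $4$ makes the diameter at most $1$ and the $W_\infty$ distance at most $\delta$.

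Finally, let $C_*=2(32C_1+6)$. Given $d\geq C_*$, take $J=\lfloor2d/C_*\rfloor$ and $n=d-3J-3$. Then $n\geq32C_1J$ and $2/(J+2)\leq C_*/d$. This proves Theorem \ref{t:sharp}(c). \qed

\end{document}
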